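\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\op}{\operatorname}
\newcommand{\Hilb}{\op{Hilb}}
\newcommand{\RHilb}{\mathbf R\!\op{Hilb}}
\newcommand{\Lo}{\otimes^L}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}}
\newenvironment{st}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\sl Proof: }}

\title{The exact truncation range for derived Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

\noindent{\bf (0.1)}
Let $X\subset\mathbb P^r$ be a projective scheme over a field $\K$ of characteristic $0$, with homogeneous coordinate ring $A$, and let $h$ be a Hilbert polynomial. Ciocan-Fontanine and Kapranov \cite{CK2} approach the derived Hilbert scheme of $X$ through the finite-dimensional algebras $A_{[p,q]}=A_{\ge p}/A_{>q}$. They construct an explicit dg-manifold $RJ(k,A_{[p,q]})$ of graded ideals of dimensions $k_d=\dim A_d-h(d)$. Their main theorem (\cite{CK2}, 4.1.1 and 4.2.4) says that it has the expected classical part, and the expected tangent cohomology in degrees $\le m$, when $p$ is large in terms of $m$ and $q$ is large in terms of $m$ and $p$. No bounds are given. For locally complete intersections they state that a single pair $(p,q)$ works in all degrees (4.3.3, 4.3.4).

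The derived Hilbert scheme $\RHilb_h(X)$ has since been defined by its functor of points and shown to be representable, see \cite{Lu1}, \cite{Pr1}, \cite{To}. Pridham \cite{Pr2} gave presentations of closely related functors by Harrison complexes of untruncated graded algebras. For the $Quot$ schemes of \cite{CK1}, Borisov, Katzarkov and Sheshmani \cite{BKS1} record the observation of Ciocan-Fontanine and Kapranov that the finite truncations do not stabilize, and in \cite{BKS2} they represent the limit by a dg-manifold. None of these works says how much of $\RHilb_h(X)$ is computed by a given $RJ(k,A_{[p,q]})$. We determine this exactly.

\sub{(0.2)}
Call a subscheme of $\mathbb P^r$ {\it $p$-regular} if its ideal sheaf in $\cO_{\mathbb P^r}$ is $p$-regular in the sense of Castelnuovo and Mumford. Fix $p\ge2$ such that $X$ is $p$-regular. Let $\Hilb^\circ\subset\Hilb_h(X)$ and $\RHilb^\circ\subset\RHilb_h(X)$ be the open parts formed by $p$-regular subschemes. We exclude the trivial cases $h=0$, $h=h^{\cO_X}$ and $\Hilb^\circ=\emptyset$. Taking sections of $\cO(d)$ for $p\le d\le q$ defines a morphism
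$$\rho_q:\RHilb^\circ\longrightarrow RJ(k,A_{[p,q]}),$$
see Section 1. As in \cite{CK2}, an {\it $m$-quasiisomorphism} is a morphism which identifies the classical schemes $\pi_0$ and the cohomology sheaves $\underline H^{-i}(\cO)$ for $i\le m$.

\begin{st}{(0.2.1) Theorem}
Let $q>p$.

(a) For $m\ge0$, the morphism $\rho_q$ is an $m$-quasiisomorphism onto an open part of $RJ(k,A_{[p,q]})$ if and only if
$$q\ \ge\ p+(m+1)(2p-1).$$

(b) Suppose that $p$ is at least the Gotzmann number of $h$. Then $\rho_q$ is defined on all of $\RHilb_h(X)$, and the same inequality is necessary and sufficient for $\rho_q:\RHilb_h(X)\to RJ(k,A_{[p,q]})$ to be an $m$-quasiisomorphism.

(c) Put $\mu=\lfloor (q-p)/(2p-1)\rfloor$. At every geometric point $[Z]$ of $\Hilb^\circ$ the map
$$\op{Ext}^{i+1}_{\cO_Z}(\LL_{Z/X},\cO_Z)=H^iT^\bullet_{[Z]}\RHilb_h(X)\longrightarrow H^iT^\bullet_{[Z]}RJ(k,A_{[p,q]})$$
is bijective for $i<\mu$. For $i=\mu$ it is injective and not surjective.
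\end{st}

Thus $p$ can be chosen once for all $m$, and the threshold for $q$ does not depend on $X$, $h$ or $Z$. There is no hypothesis on the singularities of $X$ or $Z$. For $m=0$, part (b) says that the natural map from the Hilbert scheme to the scheme of graded ideals of $A_{[p,q]}$ is an isomorphism exactly when $q\ge3p-1$. This is the sharp form of Theorem 1.3.1 of \cite{CK2}. The conditions $p\ge2$ and $q>p$ cannot be dropped, see (4.3.3).

\sub{(0.3)}
By part (c), no finite $q>p$ gives the correct tangent complex at any point. In particular, 4.3.3 and 4.3.4 of \cite{CK2} do not hold for the dg-manifolds used there, even for one point on $\mathbb P^1$. A projective dg-manifold representing the whole of $\RHilb_h(X)$ does exist. We deduce this in (4.3.2), as a counterpart of the theorem of \cite{BKS2}, by a standard argument. The new content of the paper is the bound in Theorem 0.2.1 and its sharpness.

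\sub{(0.4)}
In Section 1 we find the functor represented by $RJ(k,A_{[p,q]})$ and compare the limit over $q$ with the Hilbert functor. The comparison is in the spirit of \cite{Pr2}.

Section 2 contains the vanishing theorem which gives sufficiency. Linear estimates for the weights of Tor groups go back to Backelin \cite{Ba}, see also \cite{ERT}. We pass from Tor groups to cotangent complexes by the filtration underlying Quillen's fundamental spectral sequence \cite{Q}. The exact constant comes from bounding the weights of the homology of a torsion complex, rather than those of its generators.

In Section 3 we prove necessity by writing down cocycles. Section 4 completes the proof and gives the consequences.

\section*{1. The functors represented by the dg-manifolds of ideals}

\noindent{\bf (1.1) Conventions.}
Let $S=\K[x_0,\dots,x_r]$ and $A=S/I_X$, where $I_X$ is saturated. Then $A_d=H^0(X,\cO_X(d))$ for $d\ge p$. We call the projective degree the {\it weight}, and put
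$$s=2p-1,\qquad q_m=p+(m+1)s,\qquad RJ_q=RJ(k,A_{[p,q]}),\qquad J_q=\pi_0RJ_q .$$
So $J_q$ is the scheme of graded ideals of $A_{[p,q]}$ having codimension $h(d)$ in weight $d$.

A dg-manifold is regarded as a derived scheme, hence as a functor from $\mathbb Z_-$-graded commutative dg-algebras $R$ to $\infty$-groupoids. An $R$-point of $\RHilb_h(X)$ is a derived scheme $\mathcal Z\to X\times\op{Spec}R$, flat over $R$, whose base change to $H^0(R)$ is a point of $\Hilb_h(X)$. We will not need to know beforehand that this functor is representable.

For a module $Q$ with weights in $[p,q]$, let $\cC(Q)=\bigoplus_{n\ge1}\cC_n(Q)$ be the cofree Lie coalgebra on $Q[1]$, with weights $>q$ discarded. A homotopy commutative structure on $Q$ is a codifferential on $\cC(Q)$. The cobar construction $\cL(Q)=\op{Sym}^{\ge1}(\cC(Q)[-1])$, truncated in the same way, is a quasi-free commutative algebra without unit. It is functorial for maps of dg-coalgebras, and the inclusion of complexes $Q\to\cL(Q)$ is a quasiisomorphism by Koszul duality \cite{GK}.

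We use the model of $RJ_q$ given by the small bar-resolution (\cite{CK2}, 3.6). Let $Q=\bigoplus Q_d$ be the universal quotient of $A_{[p,q]}$ on the product of the Grassmannians of quotients of $A_d$ of rank $h(d)$. Then $RJ_q$ is the dg-scheme, affine over this product, which classifies pairs of weight-preserving maps
$$b:\cC_{\ge2}(Q)\to Q[2],\qquad f:\cO\otimes\cC(A_{[p,q]})\to Q[1]$$
such that $b$ defines a codifferential, $f$ defines a map of dg-coalgebras, and the linear term of $f$ is the tautological projection.

\sub{(1.2) Finite $q$.}
For $q\le\infty$ let $\cJ_q(R)$ be the $\infty$-groupoid of maps $R\otimes A_{[p,q]}\to Q$ of commutative dg-$R$-algebras without unit, with weights in $[p,q]$, which are surjective on $H^0$ and for which each $Q_d$ is a projective $R$-module of rank $h(d)$. Truncation gives $\cJ_\infty=\varprojlim\cJ_q$. On $RJ_q$ we have the maps of algebras
$$\cO\otimes A_{[p,q]}\xleftarrow{\ \sim\ }\cO\otimes\cL(A_{[p,q]})\longrightarrow\cL(Q),$$
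which define a morphism $\theta_q:RJ_q\to\cJ_q$, compatibly with change of $q$.

\begin{st}{(1.2.1) Proposition}
For finite $q$ the morphism $\theta_q$ is an equivalence.
\end{st}

\pf For $q=p-1$ both sides are a point. We use induction, and show that on both sides the step from $q-1$ to $q$ is the same derived Grassmannian. For a complex $V$ with a map $\cO\otimes A_q\to V$, let $\op{Gr}(V)$ be the functor of maps $V\to M$, where $M$ is projective of rank $h(q)$ and $\cO\otimes A_q\to M$ is surjective on $H^0$. Write $\bar A=A_{[p,q]}$.

Represent a point of $\cJ_{q-1}(R)$ by a map $R\otimes\cL(A_{[p,q-1]})\to\Lambda$ with $\Lambda$ quasi-free. The derived left adjoint of truncation extends a quasi-free algebra to weight $q$, keeping its generators and their differentials. Let $D$ be the weight $q$ component so obtained from $\Lambda$. Adjoin the weight $q$ generators of $\cL(\bar A)$ to the extended $\Lambda$. This is a homotopy pushout, and by adjunction it is the initial extension of our map to weight $q$. Its component of weight $q$ is a complex
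$$V=D\oplus \bigl(R\otimes\cC(\bar A)_q[-1]\bigr)$$
containing $D$ as a subcomplex. Elements of weight $q$ annihilate everything, so any other extension amounts to an $R$-module with a map from $V$. Hence $\cJ_q=\op{Gr}(V)$ over $\cJ_{q-1}$.

On $RJ_{q-1}$ we have the finite complex of vector bundles
$$V'=\op{Cone}\bigl(\cO\otimes\cC(\bar A)_q\to\cC_{\ge2}(Q)_q\bigr)[-2],$$
with generators in degrees $\le0$. Indeed, its terms and its differential involve only the components of $Q,b,f$ of weight $<q$. The weight $q$ components of $f$ and $b$ form a graded map $\varphi:V'\to Q_q$, and the equations of weight $q$ say that $\varphi$ is a chain map. So over $RJ_{q-1}\times\op{Gr}(A_q)$ the algebra of functions on $RJ_q$ is
$$\op{Sym}(V'\otimes Q_q^*)\otimes_{\op{Sym}(A_q\otimes Q_q^*)}\cO .$$
The first factor is quasi-free over $\op{Sym}(A_q\otimes Q_q^*)$, so this tensor product is also the derived one. Hence $RJ_q=\op{Gr}(V')$ over $RJ_{q-1}$.

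It remains to compare the two descriptions. Take $\Lambda=\cL(Q_{<q})$ and put $Y=\cL(Q)_q/Q_q$. The complex $Y$ is acyclic. Both $Y$ and the composite $V\to\cL(Q)_q\to Y$ are defined on $RJ_{q-1}$. Writing Fib for the shifted cone, we get quasiisomorphisms on $RJ_{q-1}$
$$V\longleftarrow\op{Fib}(V\to Y)\longrightarrow\op{Fib}(V/D\to Y/D)=V'.$$
On $RJ_q$ these three terms map, through $V\to\cL(Q)_q$, to the first three terms of the chain of quasiisomorphisms
$$\cL(Q)_q\longleftarrow\op{Fib}(\cL(Q)_q\to Y)\longrightarrow\op{Fib}(\cL(Q)_q/D\to Y/D)\longrightarrow Q_q .$$
The last arrow is the projection to $\cC_1(Q)_q$ on the first summand and is $\pm b$ on the second. The resulting map $V'\to Q_q$ is $\varphi$. Therefore $\theta_q$ is the equivalence $\op{Gr}(V')\simeq\op{Gr}(V)$ over $\theta_{q-1}$. \qed

\sub{(1.3) Infinite $q$.}
Let $\cJ^\circ_\infty\subset\cJ_\infty$ consist of those $Q$ whose geometric fibers are the quotients $(S/I_Z)_{\ge p}$ with $[Z]\in\Hilb^\circ$.

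\begin{st}{(1.3.1) Proposition}
The rule $\mathcal Z\mapsto\bigoplus_{d\ge p}R\Gamma(\mathcal Z,\cO(d))$ is an equivalence $\RHilb^\circ\to\cJ_\infty^\circ$.
\end{st}

\pf The module $R\Gamma(\mathcal Z,\cO(d))$ is computed by a finite \v Cech complex. So it is bounded above and commutes with base change. By $p$-regularity, for $d\ge p$ its base change to $H^0(R)$ is a projective quotient of $H^0(R)\otimes A_d$ of rank $h(d)$. It is therefore projective over $R$, and we get a point of $\cJ^\circ_\infty$.

Conversely, let $Q\in\cJ_\infty^\circ(R)$. For $x\in A_1$ we have $A_{\ge p}[x^{-p}]=A[x^{-1}]$. The algebras $Q[x^{-p}]_0$ therefore define a derived scheme $\op{Proj}Q$ over $X\times\op{Spec}R$. They are filtered colimits of projective modules, so $\op{Proj}Q$ is flat over $R$. The kernel $K_d$ of $H^0(R)\otimes A_d\to H^0(Q_d)$ is finitely generated and commutes with base change. By Nakayama's lemma $K_d=A_{d-p}K_p$ for $d\ge2p$. Thus $\pi_0\op{Proj}Q$ is the finitely presented closed subscheme cut out by $K_p$, and $\op{Proj}Q\in\RHilb^\circ(R)$.

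The natural map $Q_d\to R\Gamma(\op{Proj}Q,\cO(d))$ is a map of finite projective modules which is bijective on geometric fibers, so it is an equivalence. In the other direction, inverting $x^p$ in $\bigoplus_dR\Gamma(\mathcal Z,\cO(d))$ and taking weight $0$ gives the algebra of functions on $\mathcal Z\cap\{x\ne0\}$. So the two constructions are mutually inverse. \qed

\medskip
The morphisms $\rho_q$ of (0.2) are obtained by combining (1.3.1), truncation and (1.2.1).

\sub{(1.4) The points of $J_q$.}
We recall three classical facts (\cite{Go}; \cite{BH}, Theorems 4.2.10, 4.3.2, 4.3.3). Let $g$ be the Gotzmann number of $h$, and let $a\mapsto a^{\langle d\rangle}$ be Macaulay's increasing function.
\begin{itemize}
\item[(i)] Every subscheme of $\mathbb P^r$ with Hilbert polynomial $h$ is $g$-regular, and $h(d+1)=h(d)^{\langle d\rangle}$ for $d\ge g$.
\item[(ii)] For a graded ideal $\mathfrak a\subset S$ one has $\dim(S/\mathfrak a)_{d+1}\le(\dim(S/\mathfrak a)_d)^{\langle d\rangle}$.
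\item[(iii)] If equality holds in (ii) and $\mathfrak a$ is generated in weights $\le d$, then equality holds for all larger $d$.
\end{itemize}

\begin{st}{(1.4.1) Proposition}
If $p\ge g$ and $q\ge3p-1$, then $\Hilb^\circ=\Hilb_h(X)$, and this scheme maps onto $J_q$.
\end{st}

\pf The equality follows from (i). Take a geometric point of $J_q$, and let $W\subset S_{[p,q]}$ be the preimage of the corresponding ideal. Let $\mathfrak a\subset S$ be generated by $W_p$. By (i) and (ii), $\dim(S/\mathfrak a)_d\le h(d)$ for $d\ge p$. For $2p\le d\le q$ we have $\mathfrak a_d\subset W_d$, and hence $\mathfrak a_d=W_d$. Since $q\ge2p+1$, (iii) shows that the subscheme $Z$ defined by $\mathfrak a$ has Hilbert polynomial $h$. It lies in $X$ because $W_p\supset(I_X)_p$.

For $p\le d<2p$ we have $d+p\le q$, so $S_pW_d\subset W_{d+p}\subset\mathfrak a$. Thus $W_d\subset(I_Z)_d$ for all $d\in[p,q]$. The two spaces have the same dimension, so our point is the image of $[Z]$. \qed

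\section*{2. Weights in the cotangent complex}

In Sections 2 and 3 we fix a geometric point $[Z]$ of $\Hilb^\circ$. After extending scalars, $\K$ is algebraically closed and $Z$ is defined over $\K$. Put
$$B=S/I_Z=A/I,\qquad A'=\K\oplus A_{\ge p},\qquad B'=\K\oplus B_{\ge p}.$$
We write $H_i=H^{-i}$. The symbols Hom, Ext and Harr, applied to graded objects, refer to weight-preserving maps.

\sub{(2.1) The tangent complexes.}
For $q\le\infty$ consider the quotient of Harrison cochain complexes
$$T_q=\Bigl(\op{Harr}^\bullet(A_{\ge p},B_{[p,q]})\big/\op{Harr}^\bullet(B_{\ge p},B_{[p,q]})\Bigr)[1].$$
For finite $q$ it computes the tangent complex of $RJ_q$ at $[Z]$, compatibly with change of $q$, cf.\ \cite{CK2}, 3.6.3. Indeed, linearizing the equations for $(b,f)$ gives the shifted cone of the inclusion of the second Harrison complex into the first, divided by the acyclic subcomplex generated by $\op{Harr}^1(B_{\ge p},B_{[p,q]})$. This projects quasiisomorphically onto $T_q$.

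Let $E=B\otimes\op{Ker}\bigl(\cC(A_{\ge p})\to\cC(B_{\ge p})\bigr)$, with the Harrison differential. It is a complex of free $B$-modules with generators of weights $\ge p$. The resolutions $\cL(A_{\ge p})$, $\cL(B_{\ge p})$ and the transitivity triangle give
$$E\simeq B\Lo_{B'}\LL_{B'/A'}.$$
We have $T_q=\op{Hom}_B(E,B_{[p,q]})[1]$, and hence an exact sequence
\begin{equation}
0\to F_q\to T_\infty\to T_q\to0,\qquad F_q=\op{Hom}_B(E,B_{>q})[1].\tag{2.1.1}
\end{equation}
The rest of this section proves the following.

\begin{st}{(2.1.2) Theorem}
(a) $H^i(T_\infty)=\op{Ext}^{i+1}_{\cO_Z}(\LL_{Z/X},\cO_Z)$ for all $i$.

(b) $H^i(F_q)=0$ whenever $q\ge p+is$.
\end{st}

\sub{(2.2) The excess of a complex.}
In (2.2)--(2.4) all complexes and dg-algebras have nonnegative homological degrees and nonnegative weights, and all algebras have $\K$ as their part of weight $0$. Define
$$e_i(M)=\sup\{\,w-sj\ :\ j\le i,\ H_j(M)_w\ne0\,\},\qquad e(M)=\sup_ie_i(M).$$
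Thus $e(M)\le c$ means that $H_j(M)$ has weights $\le c+sj$ for all $j$. We have $e_{-1}(M)=-\infty$ and $e_i(M[1])=e_{i-1}(M)-s$. For a triangle $M'\to M\to M''$ we have $e_i(M)\le\max(e_i(M'),e_i(M''))$. For a dg-module $M$ over $R$ put
$$t_R(M)=e(\K\Lo_RM).$$

\begin{st}{(2.2.1) Lemma}
For dg-modules $M,N$ over $R$ one has
$$e_i(M\Lo_RN)\le e_i(M)+e_i(\K\Lo_RN).$$
\end{st}

\pf Filter $M$ by the submodules $M_{\ge w}$. On their successive quotients $R$ acts through $\K$. The induced filtration of $M\Lo_RN$ is finite in each weight, and its associated graded complex is $M\otimes_\K(\K\Lo_RN)$. \qed

\begin{st}{(2.2.2) Lemma}
(a) The numbers $t_A(I)$, $t_A(I_{\ge p})$ and $t_A(A_{\ge p})$ are at most $p$.

(b) For $a\ge1$ the weights of $\op{Tor}^B_a(\K,\K)$ are at most $1+(a-1)s$. In particular $t_B(\K)\le0$.
\end{st}

\pf A $d$-regular $S$-module has $\op{Tor}_j^S(\K,-)$ in weights $\le d+j$, so it has $t_S\le d$. Each module in (a) is a quotient of a $p$-regular ideal of $S$ by a $p$-regular ideal, so it has $t_S\le\max(p,p-s)=p$. In the same way $B_{>0}=S_{>0}/I_Z$ has $t_S\le\max(1,p-s)=1$. Since $\op{Tor}_a^B(\K,\K)=\op{Tor}_{a-1}^B(\K,B_{>0})$, it is enough to show that $t_R(M)\le t_S(M)$ for any module $M$ over $R=S/\mathfrak a$, where $\mathfrak a$ is $I_X$ or $I_Z$.

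Let $U$ be the fiber of $\K\Lo_SR\to\K$. Its homology is that of $(\K\Lo_S\mathfrak a)[1]$, so $e(U)\le p-s\le0$. The triangle
$$\K\Lo_SM\to\K\Lo_RM\to(U\Lo_RM)[1]$$
and (2.2.1) give $e_i(\K\Lo_RM)\le\max\bigl(t_S(M),e_{i-1}(\K\Lo_RM)\bigr)$. We conclude by induction on $i$. \qed

\sub{(2.3) Comparison of $A'$ with $A$.}
For an $A$-module $M$ put
$$\Phi(M)=\op{Cone}(A\Lo_{A'}M\to M).$$

\begin{st}{(2.3.1) Proposition}
$e(\Phi(M))\le t_A(M)-1$.
\end{st}

\pf The inclusion $A'\subset A$ gives a section of $A\Lo_{A'}M\to M$. So, as a complex of vector spaces, $\Phi(M)\simeq((A/A')\Lo_{A'}M)[1]$. The module $A/A'$ has weights $\le p-1$. Put $W=\K\Lo_{A'}A$, so that $\K\Lo_{A'}M=W\Lo_AM$. Applying (2.2.1) twice and using $p-1-s=-p$, we find
\begin{equation}
e_i(\Phi(M))\le e_{i-1}(W)+t_A(M)-p.\tag{2.3.2}
\end{equation}
Now $W$ is the cone of the composite $A\Lo_{A'}A_{\ge p}\to A_{\ge p}\to A$, whence a triangle
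$$\Phi(A_{\ge p})\to W\to A/A_{\ge p}.$$
Since $t_A(A_{\ge p})\le p$, (2.3.2) gives $e_i(W)\le\max(e_{i-1}(W),p-1)$. Hence $e(W)\le p-1$ by induction. Substituting this in (2.3.2) proves the claim. \qed

\medskip
This induction is where the value $s=2p-1$ is needed. For $A=\K[x]$ the homogeneous components of $A\Lo_{A'}A$ are the chain complexes of the independence complexes of powers of paths, and the slope $2p-1$ can also be read from Engstr\"om's recursion for their homotopy types \cite{En}.

\sub{(2.4) From Tor to the cotangent complex.}

\begin{st}{(2.4.1) Lemma}
Let $R$ be $B$ or $\K$. Let $D=R\oplus D_+$ be an augmented quasi-free commutative dg-$R$-algebra with generators of positive weights, and put $C=D_+/D_+^2$. If $e(D_+)\le c\le0$, then $e(C)\le c$.
\end{st}

\pf Suppose that $e_{i-1}(C)\le c$. Since $t_R(\K)\le0$, (2.2.1) gives $e_{i-1}(\K\Lo_RC)\le c$, and then $e_{i-1}(C^{\otimes_Rn})\le nc\le c$ for $n\ge1$. In characteristic $0$ the complex $D_+^n/D_+^{n+1}=\op{Sym}^n_RC$ is a direct summand of $C^{\otimes_Rn}$. The filtration by powers of $D_+$ is finite in each weight, so $e_{i-1}(D_+^2)\le c$. The triangle $D_+\to C\to D_+^2[1]$ now gives $e_i(C)\le c$. \qed

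\medskip
Put $P=A\Lo_{A'}B'$. By base change $B\Lo_P\LL_{P/A}\simeq E$. So the maps $A\to P\to B$ give a triangle
\begin{equation}
E\longrightarrow\LL_{B/A}\longrightarrow\LL_{B/P}.\tag{2.4.2}
\end{equation}

\begin{st}{(2.4.3) Proposition}
(a) $t_B(\LL_{B/A})\le p-s$.

(b) $e(\LL_{B/P})\le-p$.
\end{st}

\pf (a) Compute $D=\K\Lo_AB$ by a quasi-free resolution of $B$ over $A$. Then $D_+/D_+^2=\K\Lo_B\LL_{B/A}$ and $D_+\simeq(\K\Lo_AI)[1]$. By (2.2.2) we have $e(D_+)\le p-s\le0$, and (2.4.1) applies with $R=\K$.

(b) Let $N$ be the fiber of $P\to B$. The cones of $A\Lo_{A'}I_{\ge p}\to A$ and of $I\to A$ are $P$ and $B$. So $N$ is the cone of $A\Lo_{A'}I_{\ge p}\to I$, and there is a triangle
$$\Phi(I_{\ge p})\to N\to I/I_{\ge p}.$$
By (2.3.1) and (2.2.2) we get $e(N)\le p-1$.

Compute $D=B\Lo_PB$ by a quasi-free resolution of the second factor over $P$. It is an augmented $B$-algebra with
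$$D_+/D_+^2=\LL_{B/P},\qquad D_+\simeq(N\Lo_PB)[1],\qquad \K\Lo_PB\simeq\K\oplus(\K\Lo_BD_+),$$
the last two being equivalences of complexes of vector spaces. Using (2.2.1) and $t_B(\K)\le0$, we obtain
$$e_i(D_+)\le p-1-s+e_{i-1}(\K\Lo_PB)\le-p+\max\bigl(0,e_{i-1}(D_+)\bigr).$$
Hence $e(D_+)\le-p$ by induction, and (2.4.1) applies with $R=B$. \qed

\sub{(2.5) Proof of Theorem 2.1.2.}
(a) By (2.4.3)(b), each homology module of $\LL_{B/P}$ has bounded weights, so the associated sheaf on $Z$ is zero. By (2.4.2), $E$ and $\LL_{B/A}$ define quasiisomorphic complexes of sheaves. The second of these is $\LL_{Z/X}$, because for $x\in A_1$ the map $A[x^{-1}]\to B[x^{-1}]$ is obtained from its weight $0$ part by adjoining $x^{\pm1}$. The terms of $E$ are direct sums of modules $B(-w)$ with $w\ge p$. For such $w$, regularity gives $B_w=R\Gamma(Z,\cO_Z(w))$. Therefore $\op{Hom}_B(E,B_{\ge p})\simeq\op{RHom}_{\cO_Z}(\LL_{Z/X},\cO_Z)$.

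(b) We have $H^i(F_q)=\op{Ext}^{i+1}_B(E,B_{>q})$. By (2.4.2) it is enough to show that
\begin{equation}
\op{Ext}^{i+1}_B(\LL_{B/A},B_{>q})=0,\qquad\op{Ext}^{i+2}_B(\LL_{B/P},B_{>q})=0.\tag{2.5.1}
\end{equation}
A minimal free resolution shows that $\op{Ext}^a_B(M,B_{>q})=0$ as soon as $\op{Tor}_a^B(\K,M)$ has weights $\le q$. By (2.4.3)(a), the weights of $\op{Tor}^B_{i+1}(\K,\LL_{B/A})$ are at most $p-s+(i+1)s=p+is\le q$. This gives the first equality.

For the second it is enough to treat the groups $\op{Ext}^a_B(H_j(\LL_{B/P}),B_{>q})$ with $a+j=i+2$. By (2.4.3)(b), $H_j(\LL_{B/P})$ has a finite filtration whose quotients are sums of modules $\K(-w)$ with $w\le sj-p$. For $a=0$ we have $\op{Hom}_B(\K(-w),B_{>q})=0$, because $I_Z$ is saturated. For $a\ge1$, by (2.2.2)(b), the weights of $\op{Tor}_a^B(\K,\K(-w))$ are at most
$$(sj-p)+1+(a-1)s=(i+1)s-p+1=p+is\le q.$$
This proves (2.5.1) and the theorem. \qed

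\section*{3. Cocycles which do not lift}

\noindent{\bf (3.1) The statement.}
We now show that the range in Theorem 2.1.2 is exact.

\begin{st}{(3.1.1) Theorem}
Let $q>p$ and $\mu=\lfloor(q-p)/s\rfloor$. Then the map $H^\mu(T_\infty)\to H^\mu(T_q)$ is not surjective.
\end{st}

Since $Z\ne\emptyset$, there is a homomorphism $z:A\to B\to\K$ given by evaluation at a nonzero vector over a point of $Z$. Let $z_d$ be the linear form equal to $z$ on $A_d$ and to $0$ in other weights. Choose a non-zero-divisor $\ell\in A_1$ with $z(\ell)=1$. Since $Z\ne X$ and $Z$ is $p$-regular, there is a nonzero $f\in I_p$. Finally, $X$ is not a reduced point, so there is a nonzero $y\in A_1$ with $z(y)=0$.

On tensor powers of $A_{\ge p}$ put
$$\partial(a_0\otimes\dots\otimes a_n)=\sum_{j=0}^{n-1}(-1)^ja_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_n .$$
Let $A$ act on tensors through the first factor. Then $\partial$ is $A$-linear, and
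\begin{equation}
\partial(a\otimes c)=ac-a\otimes\partial c.\tag{3.1.2}
\end{equation}
Harrison cochains are the multilinear maps which vanish on signed shuffle products. Their differential is
\begin{multline}
(\delta\phi)(a_0,\dots,a_n)=a_0\phi(a_1,\dots,a_n)-\phi\partial(a_0\otimes\dots\otimes a_n)\\
+(-1)^{n+1}\phi(a_0,\dots,a_{n-1})a_n.\tag{3.1.3}
\end{multline}
Let $\mathfrak g^n_w$ be the space of linear forms on $(A_{\ge p}^{\otimes n})_w$ which vanish on shuffle products, extended by $0$ to other weights. Together these spaces form the free graded Lie algebra on $\bigoplus_{d\ge p}A_d^*$, placed in degree $1$. The bracket is the graded commutator for $\otimes$, and $\xi\mapsto\xi\partial$ is a derivation.

\sub{(3.2) Test pairs.}

\begin{st}{(3.2.1) Definition}
A test pair of type $(n,w)$ consists of $\xi\in\mathfrak g^n_w$ and $c\in(A_{\ge p}^{\otimes n}\otimes I_{\ge p})_{w+p}$ such that
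$$\xi\partial=0,\qquad\partial c=0,\qquad(z_p\otimes\xi)(c)\ne0 .$$
\end{st}

\begin{st}{(3.2.2) Lemma}
If there is a test pair of type $(n,w)$, then $H^{n-1}(T_\infty)\to H^{n-1}(T_q)$ is not surjective for $w\le q<w+p$.
\end{st}

\pf Consider the Harrison $n$-cochain $\phi=\xi\cdot\ell^w$ with values in $B_w$. The middle term of (3.1.3) vanishes, and the outer terms have weights $\ge w+p>q$. So $\phi$ is a cocycle in $T_q$.

Suppose that its class lifts to $T_\infty$. By (2.1.1) there is a cochain $\psi$ with values in $B_{>q}$ such that $\delta(\phi+\psi)$ factors through $B_{\ge p}^{\otimes(n+1)}$. In particular $\delta(\phi+\psi)(c)=0$. Compute this value by (3.1.3). The last term vanishes because the last factor of $c$ lies in $I$, and the middle term vanishes because $\partial c=0$. In the first term $a_1\otimes\dots\otimes a_n$ has weight $\le w\le q$, so $\psi$ does not contribute. Applying $z$ to what remains gives $(z_p\otimes\xi)(c)=0$, a contradiction. \qed

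\begin{st}{(3.2.3) Lemma}
A test pair of type $(n,w)$ gives one of type $(n+1,w+s)$.
\end{st}

\pf Given $(\xi,c)$, put
$$\xi'=[z_s,\xi]=z_s\otimes\xi-(-1)^n\xi\otimes z_s,\qquad c'=\ell^s\otimes c-\ell^p\otimes\ell^{p-1}c .$$
Since $s<2p$, we have $z_s\partial=0$, and so $\xi'\partial=0$. By (3.1.2), $\partial c'=0$. Since $s\ne p$ and $z$ vanishes on $I$,
$$(z_p\otimes\xi')(c')=-\xi'(\ell^{p-1}c)=-(z_s\otimes\xi)(\ell^{p-1}c)=-(z_p\otimes\xi)(c)\ne0.$$
\qed

\begin{st}{(3.2.4) Lemma}
There are test pairs of type $(1,w)$ for $p<w\le s$, and of type $(2,s+p)$.
\end{st}

\pf For type $(1,w)$ take $c=\ell^w\otimes f-\ell^p\otimes\ell^{w-p}f$ and any $\xi\in A_w^*$ with $\xi(\ell^{w-p}f)\ne0$. Here $\xi\partial=0$ because $w<2p$.

For type $(2,s+p)$ we take $\xi=[u,v]=u\otimes v+v\otimes u$ with $u\in A_p^*$ and $v\in A_s^*$. All these forms satisfy $\xi\partial=0$. Since $p\ne s$, any nonzero element of $A_p\otimes A_s$ or of $A_s\otimes A_p$ is detected by one of them. It is therefore enough to find a cycle $c\in A_{\ge p}^{\otimes2}\otimes I_{\ge p}$ of weight $s+2p$ for which $\bar c=(z_p\otimes1\otimes1)(c)$ is a nonzero element of one of these two spaces.

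Suppose first that $yf=\lambda\ell f$ for some $\lambda\in\K$. Then $a=\ell^{p-1}(y-\lambda\ell)\in A_p$ is nonzero and $af=0$. So
$$c=\ell^s\otimes a\otimes f-\ell^p\otimes\ell^{p-1}a\otimes f$$
is a cycle, and $\bar c=-\ell^{p-1}a\otimes f\ne0$.

Otherwise $\ell f$ and $yf$ are linearly independent. For $x\in A_1$ put
$$\sigma_x=\ell^{p-2}xy\otimes\ell^{p-1}f-\ell^{p-1}x\otimes\ell^{p-2}yf\ \in\ A_p\otimes I_s .$$
Then $\partial\sigma_x=0$ and $y\sigma_\ell=\ell\sigma_y$. By (3.1.2),
$$c=\ell^{p-1}y\otimes\sigma_\ell-\ell^p\otimes\sigma_y$$
is a cycle, and $\bar c=-\sigma_y$. This is nonzero, because $\ell^{p-1}f$ and $\ell^{p-2}yf$ are independent and $\ell^{p-1}y\ne0$. \qed

\sub{(3.3) Proof of Theorem 3.1.1.}
By the definition of $\mu$ we have $\mu s+p\le q<(\mu+1)s+p$. Put
$$w=\begin{cases}(\mu+1)s&\text{if }q\ge(\mu+1)s,\\ \mu s+p&\text{if }q<(\mu+1)s\text{ and }\mu\ge1,\\ q&\text{if }q<s.\end{cases}$$
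In each case $w\le q<w+p$. Lemmas 3.2.4 and 3.2.3 provide a test pair of type $(\mu+1,w)$, and Lemma 3.2.2 finishes the proof. \qed

\section*{4. The derived Hilbert scheme}

\noindent{\bf (4.1) From tangent complexes to structure sheaves.}
We use the following Hurewicz theorem (\cite{Lu2}, Corollary 7.4.3.2). Let $R\to R'$ be a map of $\mathbb Z_-$-graded commutative dg-algebras which is bijective on $H_0$. If $H_j(\LL_{R'/R})=0$ for $j<n$, then the cone of $R\to R'$ has $H_j=0$ for $j<n$.

\begin{st}{(4.1.1) Lemma}
Let $\pi:M\to N$ be a morphism of dg-manifolds and $m\ge0$. Suppose that the relative tangent complex at a geometric point $x$ has no cohomology in degrees $\le m+1$. Then $\pi_0M\to\pi_0N$ is \'etale at $x$. If the hypothesis holds for all $x$ and $\pi_0M\to\pi_0N$ is an isomorphism, then $\pi$ is an $m$-quasiisomorphism.
\end{st}

\pf By Nakayama's lemma $H_j(\LL_{M/N})=0$ near $x$ for $j\le m+1$. Lifts across a square-zero extension of ordinary rings are controlled by $\op{Ext}^0$ and $\op{Ext}^1$ from $\LL_{M/N}$ to an ordinary module. Both groups vanish, which gives the first claim. The second is the Hurewicz theorem with $n=m+2$. \qed

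\sub{(4.2) Proof of Theorem 0.2.1.}
Let $m\ge0$, $q\ge q_m$ and $q'\ge\max(q,q_{m+1})$. At a point coming from $\Hilb^\circ$, the relative tangent complex of $RJ_{q'}\to RJ_q$ is $F_q/F_{q'}$. By (2.1.2)(b) we have $H^i(F_q)=0$ for $i\le m+1$ and $H^i(F_{q'})=0$ for $i\le m+2$. Hence
\begin{equation}
H^i(F_q/F_{q'})=0\qquad\text{for }i\le m+1.\tag{4.2.1}
\end{equation}

We first show that $\Hilb^\circ\to J_q$ is an open embedding for $q\ge q_0$. It is a monomorphism, since a $p$-regular family is determined by its equations of degree $p$. To see that it is \'etale, let $R\to R_1$ be a surjection of Artinian local $\K$-algebras. Take a point of $\Hilb^\circ(R_1)$ and a lift to $R$ of its image in $J_q$. By (4.2.1) and (4.1.1), for all large $q'$ there is a unique point of $J_{q'}(R)$ inducing both. By uniqueness these points are compatible. They form a point of $\cJ^\circ_\infty(R)$, which equals $\Hilb^\circ(R)$ by (1.3.1). This is the required lift. An \'etale monomorphism is an open embedding.

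For $q\ge q_0$ let $U_q$ be the open derived subscheme of $RJ_q$ with $\pi_0U_q=\Hilb^\circ$. By (1.2.1) and (1.3.1),
$$\RHilb^\circ=\cJ_\infty^\circ=\varprojlim U_q .$$
The transition maps are the identity on $\pi_0$, so they are affine. Thus the limit is the derived scheme with underlying space $\Hilb^\circ$ and structure sheaf $\varinjlim\cO_{U_q}$. If $q\ge q_m$, then $U_{q'}\to U_q$ is an $m$-quasiisomorphism for all large $q'$, by (4.2.1) and (4.1.1). Hence so is $\rho_q:\RHilb^\circ\to U_q$. This proves sufficiency in (a). Under the hypothesis of (b) we have $U_q=RJ_q$ by (1.4.1), since $q_0=3p-1$. This proves sufficiency in (b).

The group $H^iT^\bullet_x$ at a point with values in a field $\mathbb F$ is the set of homotopy classes of extensions of $x$ to $\op{Spec}(\mathbb F\oplus\mathbb F[i])$. For $i\le m$ it therefore depends only on the truncation of the structure sheaf in degrees $\ge-m$, and it is preserved by $m$-quasiisomorphisms. So for $q'$ large
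$$H^iT^\bullet_{[Z]}\RHilb^\circ=H^i(T_{q'})=H^i(T_\infty),$$
and for every $q$ the map in (c) is $H^i(T_\infty)\to H^i(T_q)$. By (2.1.2)(b), $H^i(F_q)=0$ for $i\le\mu$. Together with (2.1.1), (2.1.2)(a) and (3.1.1), this proves (c).

Finally, if $p<q<q_m$, then $\mu\le m$. By (c), $\rho_q$ does not preserve $H^\mu T^\bullet$ at any point. This proves necessity in (a) and (b). \qed

\sub{(4.3) Consequences.}
If $Z\subset X$ is a locally complete intersection, then $\LL_{Z/X}=N^*_{Z/X}[1]$, and part (c) of the theorem gives the following.

\begin{st}{(4.3.1) Corollary}
Let $[Z]\in\Hilb^\circ$ be a locally complete intersection in $X$. For every $q>p$, with $\mu=\lfloor(q-p)/(2p-1)\rfloor$,
$$\dim H^\mu T^\bullet_{[Z]}RJ(k,A_{[p,q]})>\dim H^\mu(Z,N_{Z/X}).$$
In particular, the tower $(RJ_q)$ does not stabilize up to quasiisomorphism in any neighborhood of $[Z]$.
\end{st}

The limit of the tower nevertheless has a model of finite type.

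\begin{st}{(4.3.2) Corollary}
Let $p$ be as in (0.2.1)(b), and let $G$ be the Grassmannian of quotients of $A_p$ of rank $h(p)$. Then $\RHilb_h(X)$ is represented by a dg-manifold $(G,\cO^\bullet)$ generated by one vector bundle in each negative degree. Its tangent cohomology at $[Z]$ is $\op{Ext}^{i+1}_{\cO_Z}(\LL_{Z/X},\cO_Z)$ for all $i$ and all $Z$.
\end{st}

\pf The morphism $\rho_p:\RHilb_h(X)\to RJ_p=G$ is a closed embedding on $\pi_0$. Let $\mathcal R$ be the direct image of the structure sheaf, regarded as a commutative algebra in the derived $\infty$-category of $G$. Its homology sheaves are coherent by (0.2.1)(b). We construct quasi-free sheaves of dg-algebras $\cO_G=\mathcal R_0\subset\mathcal R_1\subset\cdots$ with compatible maps to $\mathcal R$, such that the fiber $\mathcal F_j$ of $\mathcal R_j\to\mathcal R$ has homology only in degrees $\ge j$.

Suppose $\mathcal R_j$ is given. For $\nu\gg0$, Serre's theorems give three properties: the sheaf $\underline H_j(\mathcal F_j)(\nu)$ is generated by finitely many sections; these lift to hypercohomology classes of $\mathcal F_j(\nu)$; and the images of these classes are represented by global cycles of $\mathcal R_j(\nu)$. Only finitely many coherent sheaves are involved, because $G$ has finite cohomological dimension. Form $\mathcal R_{j+1}$ by adjoining one copy of $\cO_G(-\nu)$ in homological degree $j+1$ to kill each of these cycles. This is a homotopy pushout, so the chosen classes in $\mathcal F_j$ extend the map to $\mathcal R_{j+1}\to\mathcal R$. The new fiber has homology only in degrees $\ge j+1$. Now take $\cO^\bullet=\bigcup\mathcal R_j$. The last assertion is the equality in (0.2.1)(c). \qed

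\medskip\noindent{\bf (4.3.3) Examples.}
(a) Let $X=\mathbb P^1$, $h=1$ and $p=2$. Then $\RHilb_h(X)=\mathbb P^1$, and for $q>2$ the morphism $\rho_q$ is an $m$-quasiisomorphism exactly when $q\ge3m+5$.

(b) The condition $q>p$ is needed. For hypersurfaces of degree $p$ in $\mathbb P^r$, the derived Hilbert scheme is the projective space of lines in $S_p$, which is $RJ_p$.

(c) The condition $p\ge2$ is needed. Let $p=1$ and let $Z$ be a linear subspace of $X=\mathbb P^r$. Then $A'=A$, $B'=B$ and $E\simeq B\otimes I_1[1]$. So $F_q$ is acyclic for every $q\ge1$.

\end{document}
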